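\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\FDR}{FDR}
\DeclareMathOperator{\FNR}{FNR}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\given}{\,|\,}
\newcommand{\veps}{\varepsilon}

\title{Multiple testing with the horseshoe: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banerjee, Castillo and Villers recently proved that, in the sparse normal means
model, the $s$--value procedure built on the empirical Bayes horseshoe posterior
attains the sharp minimax FDR+FNR risk, and that the $S$--value procedure has an
FDR converging to its nominal level. We give a short, self-contained proof of
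both theorems. The marginal maximum likelihood estimator is located, with its
exact constant, by comparing the marginal likelihood with the Poisson likelihood
of a single exceedance count. Each procedure is then trapped between two
deterministic thresholding rules. The argument uses only the symmetry and the
inverse-square tails of the prior, and it also covers the cumulative $s$--value
procedure.
\end{abstract}

\section{Introduction}

The horseshoe prior \cite{cps10} is a standard tool for inference on sparse
high-dimensional vectors. Its posterior gives no mass to zero, so it has no
inclusion probabilities from which to build a multiple testing procedure. For
spike--and--slab priors, where such probabilities exist, the frequentist theory
is well developed. Empirical Bayes procedures control the False Discovery Rate
(FDR, \cite{bh95}), see \cite{cr20,acr22}, and they attain the sharp minimax
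value of the sum of the FDR and the False Negative Rate (FNR), see \cite{acr24}.

Banerjee, Castillo and Villers \cite{bcv26} obtained analogues for the
horseshoe. They replace inclusion probabilities by posterior sign probabilities,
called $s$-- and $S$--values, and choose the global scale $\tau$ by marginal
maximum likelihood. Their first theorem states that the $s$--value procedure is
sharp minimax, and their second that the FDR of the $S$--value procedure
converges to the nominal level. A related result of Paul, Ghosh and Chakrabarti
\cite{pgc25} gives sharp minimaxity for a rule based on posterior shrinkage
factors, with other choices of $\tau$.

The main difficulty is to locate the marginal maximum likelihood estimator
(MMLE) $\hat\tau$. In \cite{bcv26} this is done through the score equation, in
the tradition of \cite{js04}. That proof rests on the analysis of van der Pas,
Szab\'o and van der Vaart \cite{vsv17}, which supplies expansions of three
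horseshoe integrals, the asymptotic null mean of the score, a uniform law of
large numbers for the score, and a preliminary upper bound on $\hat\tau$.
Further integral expansions and the minimax lower bounds of \cite{acr24}
complete the argument. To our knowledge, no other proof is available.

The proof given here needs none of these results. Its main points are as follows.
\begin{enumerate}
\item We never differentiate in $\tau$. The inequality $\log L\le L-1$ and one
integration by parts bound the marginal likelihood over the whole range of
$\tau$ at once. This gives the exact asymptotic value of $\hat\tau$, with no
preliminary localisation.
\item The integral expansions are replaced by one identity, for the second
derivative in $x$ of the marginal likelihood ratio. The only probabilistic
inequalities used are those of Markov and Chebyshev.
\item The $s$-- and $S$--values are monotone in $|x|$, so it is enough to
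evaluate them at two points. Upper and lower bounds on the errors then come
together, and no minimax lower bound is needed.
\end{enumerate}
Both theorems of \cite{bcv26} are recovered in full. The second extends to all
levels $t\in(0,1)$ and to signals of unequal sizes. It also extends to the
C$s$--value procedure, as conjectured in \cite{bcv26}.

Several ingredients have antecedents. The function $G$ in
Lemma~\ref{lem:L} is, up to a constant factor, the zeta function of the
inverse-square exceedance measure of McCullagh and Polson \cite{mp18}, and
first-order approximations of the marginal density in terms of it are due to
them. We need, and prove, a version with uniform relative error. Half the
$s$--value is the local false sign rate of Stephens \cite{stephens17}, which is
compared with the ratio of null to marginal densities in \cite{xim24}. Locating
a maximiser by comparing likelihood values goes back to Wald \cite{wald49}.
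Comparing a data-driven threshold with deterministic ones is a common device in
multiple testing, see for instance \cite{gw02,acr24}.

\smallskip
{\em Outline of the paper.} Section~\ref{sec:proc} recalls the model and the
procedures. The results are stated in Section~\ref{sec:main} and discussed in
Section~\ref{sec:disc}. Section~\ref{sec:proofs} contains all the proofs.

\section{Multiple testing procedures for the horseshoe} \label{sec:proc}

\subsection{Setting and notation}

{\em Sparse sequence model.} The data are $X_i=\theta_{0,i}+\veps_i$,
$1\le i\le n$, with independent $\mathcal N(0,1)$ errors and a deterministic
vector $\theta_0$. Its support is $S_0=\{i:\theta_{0,i}\ne0\}$. Throughout,
$s_n\to\infty$ and $s_n/n\to0$, and we put
\[ \zeta=\sqrt{2\log(n/s_n)}. \]
For a fixed real $b$, the class $\cL_0[s_n;b]$ consists of the vectors with
exactly $s_n$ nonzero coordinates, all of absolute value at least $\zeta+b$. In
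the subclass $\cL_{0,=}[s_n;b]$ these absolute values all equal $\zeta+b$.

\smallskip\noindent
{\em Error rates.} Let $TP$ and $FP$ be the numbers of indices rejected by a
procedure $\varphi$ inside and outside $S_0$, respectively. Then, for
$|S_0|=s_n$,
\[
\FDR(\theta_0,\varphi)=E_{\theta_0}\Big[\frac{FP}{1\vee(FP+TP)}\Big],\qquad
\FNR(\theta_0,\varphi)=1-\frac{E_{\theta_0}[TP]}{s_n}.
\]

\noindent
{\em Notation.} We write $\phi$ and $\Phi$ for the standard normal density and
distribution function, $\bar\Phi=1-\Phi$, and $\veps$ for a standard normal
variable. Constants in $\lesssim$ and $\asymp$ depend only on $b$ and on the
prior, and $\sim$ means that the ratio tends to one.

\subsection{The prior and the choice of $\tau$}

Under the prior $\Pi_\tau$ the coordinates are independent copies of $\tau U$.
We denote the density of $U$ by $h$ and that of $\tau U$ by $h_\tau$. For the
horseshoe, $U$ is $\mathcal N(0,\lambda^2)$ given a standard half--Cauchy
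variable $\lambda$. For $u\neq0$, the substitution $v=|u|/\lambda$ gives
\[
u^2h(u)=\frac2\pi\int_0^\infty \frac{u^2\,\phi(u/\lambda)}{\lambda(1+\lambda^2)}\,d\lambda
=\frac2\pi\int_0^\infty\frac{u^2}{u^2+v^2}\,v\phi(v)\,dv .
\]
Hence the following condition holds, with $c=2\phi(0)/\pi$:
\begin{equation}\label{H}\tag{H}
h\text{ is even},\qquad u^2h(u)\le c,\qquad u^2h(u)\to c>0\ \text{ as }|u|\to\infty .
\end{equation}
Nothing else about the horseshoe will be used.

The marginal density of an observation under $\Pi_\tau$ is $L_\tau\phi$, where
\[ L_\tau(x)=\int e^{\theta x-\theta^2/2}\,h_\tau(\theta)\,d\theta . \]
The MMLE $\hat\tau$ is any measurable maximiser over $[1/n,1]$ of the continuous
function
\[ M(\tau)=\sum_{i=1}^n\log L_\tau(X_i). \]

\subsection{The $s$--, $S$-- and C$s$--value procedures}

Following \cite{bcv26}, define
\begin{align*}
s(x;\tau)&=2\min\{\Pi_\tau(\theta_1<0\given X_1=x),\ \Pi_\tau(\theta_1>0\given X_1=x)\},\\
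S(x;\tau)&=2\min\{\Pi_\tau(\theta_1<0\given X_1\ge x),\ \Pi_\tau(\theta_1>0\given X_1\le x)\}.
\end{align*}
At level $t$, the procedure $\hat\varphi^s_t$ rejects the indices with
$s(X_i;\hat\tau)<t$, and $\hat\varphi^S_t$ rejects those with
$S(X_i;\hat\tau)<t$. For the third procedure, order the values
$s(X_i;\hat\tau)$ as $s_{(1)}\le\dots\le s_{(n)}$, and let $\hat k$ be the
largest $k$ with $k^{-1}\sum_{j\le k}s_{(j)}\le t$. Then $\hat\varphi^{Cs}_t$
rejects the indices with $s(X_i;\hat\tau)\le s_{(\hat k)}$. It rejects nothing
if there is no such $k$.

\section{Main results} \label{sec:main}

All results hold under \eqref{H}, and so in particular for the horseshoe. They
involve $\theta_0$ only through the expected number of signals observed above
$\zeta$,
\[ \nu=\nu(\theta_0)=\sum_{i\in S_0}P_{\theta_0}(|X_i|>\zeta). \]
If $|\theta_{0,i}|=\zeta+a$, the $i$th term equals $\Phi(a)+\bar\Phi(2\zeta+a)$.
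Therefore, uniformly,
\begin{equation}\label{nu}
\Phi(b)\le\frac{\nu}{s_n}\le1\ \text{ on }\cL_0[s_n;b],\qquad
\frac{\nu}{s_n}\to\Phi(b)\ \text{ on }\cL_{0,=}[s_n;b].
\end{equation}

\subsection{The $s$--value and the combined risk}

\begin{thm}\label{thm:s}
Fix $b\in\RR$ and $t\in(0,1)$. Uniformly over $\theta_0\in\cL_0[s_n;b]$,
\[
\FDR(\theta_0,\hat\varphi^s_t)=o(1),\qquad
\FNR(\theta_0,\hat\varphi^s_t)=1-\nu/s_n+o(1).
\]
In particular,
\[
\sup_{\theta_0\in\cL_0[s_n;b]}\big\{\FDR(\theta_0,\hat\varphi^s_t)+\FNR(\theta_0,\hat\varphi^s_t)\big\}
=\bar\Phi(b)+o(1).
\]
\end{thm}

\noindent{\em Remark (optimality).} The last display is Theorem~1 of
\cite{bcv26}. Its right side is the minimax risk over $\cL_0[s_n;b]$, by
Theorem~1 of \cite{acr24}. We do not use this fact.

\subsection{FDR control at a target level}

\begin{thm}\label{thm:S}
Fix $b\in\RR$ and $t\in(0,1)$, and let $\hat\varphi$ be $\hat\varphi^S_t$ or
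$\hat\varphi^{Cs}_t$. Uniformly over $\theta_0\in\cL_0[s_n;b]$,
\[
\FDR(\theta_0,\hat\varphi)=t+o(1),\qquad
\FNR(\theta_0,\hat\varphi)=1-\nu/s_n+o(1).
\]
In particular, $\FNR(\theta_0,\hat\varphi)\to\bar\Phi(b)$ uniformly over
$\cL_{0,=}[s_n;b]$.
\end{thm}

Theorem~2 of \cite{bcv26} is the case $\hat\varphi=\hat\varphi^S_t$, $t\le1/2$
and $\theta_0\in\cL_{0,=}[s_n;b]$.

\subsection{Concentration of the MMLE}

\begin{proposition}\label{prop:mmle}
Fix $b\in\RR$ and set
\[ \tau^*=\frac{\nu\zeta}{2cn}. \]
Then $\hat\tau/\tau^*\to1$ in probability, uniformly over
$\theta_0\in\cL_0[s_n;b]$.
\end{proposition}

For the horseshoe $2c=(2/\pi)^{3/2}$, and on $\cL_{0,=}[s_n;b]$ this is the
value found in \cite{bcv26}.

\smallskip\noindent
{\em Remark (other signal shapes).} The proofs use the class $\cL_0[s_n;b]$ only
through $|S_0|=s_n$ and $\nu\asymp s_n$. So the expansions of the FDR and FNR,
and Proposition~\ref{prop:mmle}, hold uniformly over all vectors with $s_n$
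nonzero coordinates and $\nu\ge\kappa s_n$, for any fixed $\kappa>0$.

\section{Discussion} \label{sec:disc}

The proof has a simple interpretation. Under $\Pi_\tau$, the prior tails send
about $m_\tau=2cn\tau/\zeta$ observations above $\zeta$ in absolute value, while
the data contain about $\nu$ such observations. Each of these contributes
roughly $\log\tau$ to $M(\tau)$, up to a term free of $\tau$, and all the others
together contribute roughly $-m_\tau$. So $M$ behaves like the Poisson
log-likelihood $\nu\log m_\tau-m_\tau$, which is maximal when $m_\tau=\nu$, that
is, at $\tau^*$. The fitted marginal law thus reproduces the observed number of
exceedances. Near $\zeta$, the $S$--value is then close to the expected number
of null exceedances divided by the observed number of exceedances. This is the
ratio on which the Benjamini--Hochberg procedure is based, and it explains the
limit $t$.

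Condition \eqref{H} also holds for the Cauchy prior, with $c=1/\pi$. We have not
treated priors with other tails, hierarchical Bayes choices of $\tau$, or the
regression and graphical models studied numerically in \cite{bcv26}.

\section{Proofs} \label{sec:proofs}

\subsection{Marginal density, $s$-- and $S$--values}

Let $G$ be the even function defined by $G''=c/\phi$ and $G(0)=G'(0)=0$. By
l'H\^opital's rule,
\begin{equation}\label{G}
G'(x)\sim\frac{c}{x\phi(x)},\qquad G(x)\sim\frac{c}{x^2\phi(x)}\qquad(x\to\infty).
\end{equation}
For $x\ge0$ and $\tau\ge0$, let $p_\tau(x)=P(|\tau U+\veps|>x)$, with $U$ and
$\veps$ independent. Recall that $p_0(x)=2\bar\Phi(x)\le e^{-x^2/2}$, and that
$p_0(x)\sim2\phi(x)/x$ as $x\to\infty$.

\begin{lemma}\label{lem:L}
The function $L_\tau$ is even, and the following hold.
\begin{enumerate}
\item[(a)] For all $\tau\in(0,1]$ and $x\ge0$,
\[
0\le L_\tau'(x)\le\tau G'(x),\qquad
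L_1(0)\le L_\tau(x)\le1+\tau G(x),\qquad
|L_\tau(x)-1|\lesssim\tau(1+G(x)).
\]
\item[(b)] As $\tau\to0$, $L_\tau(x)\sim1+\tau G(x)$ uniformly in $x\in\RR$.
\item[(c)] As $x\to\infty$, $p_\tau(x)\ge(1-o(1))\,2c\tau/x$ uniformly in
$\tau\in(0,1]$. If also $\tau\to0$, then $p_\tau(x)\sim p_0(x)+2c\tau/x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $h$ is even, so is $L_\tau$, and $L_\tau'(0)=0$. Put $k(u)=u^2h(u)$.
Differentiating twice under the integral gives
\begin{equation}\label{key}
\phi(x)L_\tau''(x)=\int\phi(x-\theta)\,\theta^2h_\tau(\theta)\,d\theta
=\tau\,E\,k\Big(\frac{x+\veps}{\tau}\Big).
\end{equation}
As $0\le k\le c$, we get $0\le L_\tau''\le\tau G''$. Moreover
$L_\tau(0)=Ee^{-\tau^2U^2/2}$ lies in $[L_1(0),1]$, and
\[
1-L_\tau(0)\le\int(1\wedge\theta^2)\,\frac{c\tau}{\theta^2}\,d\theta=4c\tau .
\]
Integrating from $0$ to $x$ gives (a).

Since $P(|x+\veps|<\sqrt\tau)\le\sqrt\tau$, the expectation in \eqref{key} is at
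least $(1-\sqrt\tau)\inf_{|u|\ge\tau^{-1/2}}k(u)$. This bound does not depend on
$x$ and tends to $c$ as $\tau\to0$. So $L_\tau''\sim\tau G''$ uniformly.
Integrating twice and using $L_\tau(0)\to1$ gives (b).

The first part of (c) follows from
$p_\tau(x)\ge P(|\veps|\le\sqrt x)\,P(|U|>(x+\sqrt x)/\tau)$, because
$P(|U|>y)\sim2c/y$ as $y\to\infty$. For the second, insert (b) into
$p_\tau(x)=2\int_x^\infty L_\tau\phi$, and note that
$\int_x^\infty G\phi\sim c/x$ by \eqref{G}.
\end{proof}

\begin{lemma}\label{lem:s}
The functions $s(\cdot\,;\tau)$ and $S(\cdot\,;\tau)$ are even, and strictly
decreasing on $[0,\infty)$. As $x\to\infty$ and $\tau x\to0$,
\[
s(x;\tau)\sim\frac1{1+\tau G(x)},\qquad
S(x;\tau)\sim\frac{p_0(x)}{p_0(x)+2c\tau/x}.
\]
\end{lemma}

\begin{proof}
Let $q(x)=\Pi_\tau(\theta_1<0\given X_1=x)$ and
$A(x)=Ee^{-\tau|U|x-\tau^2U^2/2}$. By Bayes' formula and symmetry,
\[ q(x)=\frac{A(x)}{2L_\tau(x)}=\frac{A(x)}{A(x)+A(-x)}. \]
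Since $A$ is strictly decreasing on $\RR$, so is $q$. The same is then true of
$Q(x)=\Pi_\tau(\theta_1<0\given X_1\ge x)$, which is the average of $q$ over
$[x,\infty)$ with weight $L_\tau\phi$. By symmetry,
$s(x;\tau)=2\min\{q(x),q(-x)\}=2q(|x|)$, and likewise $S(x;\tau)=2Q(|x|)$. This
proves the first claim and shows that, for $x\ge0$,
\[
s(x;\tau)=\frac{A(x)}{L_\tau(x)},\qquad
S(x;\tau)=\frac{2\int_x^\infty A\phi}{p_\tau(x)} .
\]
We have $A\le1$ on $[0,\infty)$, and in the stated regime $A(2x)\to1$ by
dominated convergence. Hence $A(x)\to1$. The numerator of $S$ lies between
$A(2x)\{p_0(x)-p_0(2x)\}$ and $p_0(x)$, so it is equivalent to $p_0(x)$.
Lemma~\ref{lem:L}(b) and (c) give the denominators.
\end{proof}

\subsection{Outline and exceedance counts}

To obtain uniform statements, it suffices to argue along an arbitrary sequence
$\theta_0\in\cL_0[s_n;b]$. We fix one from now on. After counting exceedances
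near $\zeta$, we deduce the two theorems from Proposition~\ref{prop:mmle}. The
proposition is proved in Section~\ref{sec:mmle}, independently of the theorems.

By \eqref{nu}, $\nu\asymp s_n$ and
$\tau^*\asymp\zeta s_n/n=\zeta e^{-\zeta^2/2}$. Thus $\tau^*\zeta\to0$, and
$\tau^*\in[1/n,1]$ for large $n$. For $|a|\le1$ we have
$e^{(\zeta+a)^2/2}\asymp(n/s_n)e^{a\zeta}$, so that
\[
np_0(\zeta+a)\asymp\nu\,e^{-a\zeta}/\zeta,\qquad
\tau^*G(\zeta+a)\asymp e^{a\zeta}/\zeta .
\]
With $\zeta_\pm=\zeta\pm\zeta^{-1/2}$, this gives
\begin{equation}\label{window}
\frac{np_0(\zeta_-)}{\nu}\to\infty,\qquad
\frac{np_0(\zeta)}{\nu}\to0,\qquad
\tau^*G(\zeta)\to0,\qquad
\tau^*G(\zeta_+)\to\infty .
\end{equation}

Let $R(x)=\{i:|X_i|>x\}$ and $N(x)=|R(x)|$. Write $N=N_0+N_1$, where $N_1$
counts the indices in $S_0$ and $N_0$ the others. For deterministic
$x=\zeta+o(1)$ with $np_0(x)=O(\nu)$,
\begin{equation}\label{counts}
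N_0(x)=np_0(x)+o_P(\nu),\qquad N_1(x)=\nu+o_P(\nu).
\end{equation}
Indeed, $EN_0(x)=(1-s_n/n)\,np_0(x)$. Also $|EN_1(x)-\nu|\le s_n|x-\zeta|$,
because the density of $|X_i|$ is at most one. Both variances are $O(\nu)$ and
$\nu\to\infty$, so Chebyshev's inequality applies. In particular, $N(\zeta)$ and
$N(\zeta_+)$ are both $\nu+o_P(\nu)$.

\subsection{Proof of Theorem~\ref{thm:s}}

The equivalences of Lemma~\ref{lem:s} hold uniformly over
$x\in[\zeta_-,\zeta_+]$ and $\tau\in[\tau^*/2,2\tau^*]$. By
Proposition~\ref{prop:mmle} we may therefore use them at $\tau=\hat\tau$. With
\eqref{window}, this gives
\begin{equation}\label{jump}
s(\zeta;\hat\tau)\to1,\qquad s(\zeta_+;\hat\tau)\to0\qquad\text{in probability.}
\end{equation}
By monotonicity, the rejection set $\hat R$ satisfies
$R(\zeta_+)\subset\hat R\subset R(\zeta)$ with probability tending to one. So
$FP=o_P(\nu)$ and $TP=\nu+o_P(\nu)$ by \eqref{counts}. Bounded convergence gives
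the expansions of the FDR and FNR, and \eqref{nu} gives the supremum. \qed

\subsection{Proof of Theorem~\ref{thm:S}}

For fixed $\alpha\in(0,1)$ and large $n$, define $x_\alpha$ by
$np_0(x_\alpha)=\nu\alpha/(1-\alpha)$. By \eqref{window},
$x_\alpha\in(\zeta_-,\zeta)$. It is enough to show that, for all fixed
$0<\alpha<t<\beta<1$, the rejection set satisfies
\begin{equation}\label{sandwich}
R(x_\alpha)\subset\hat R\subset R(x_\beta)
\end{equation}
with probability tending to one. Indeed, \eqref{counts} then gives
$TP=\nu+o_P(\nu)$ and
\[
\frac{\alpha}{1-\alpha}+o_P(1)\le\frac{FP}{\nu}\le\frac{\beta}{1-\beta}+o_P(1).
\]
Letting $\alpha,\beta\to t$, we get $FP/(FP+TP)\to t$ in probability. The
theorem follows from bounded convergence and \eqref{nu}.

\smallskip\noindent
{\em The $S$--value.} By Proposition~\ref{prop:mmle},
$2cn\hat\tau/x_\alpha=\nu+o_P(\nu)$. Lemma~\ref{lem:s} then gives
\[
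S(x_\alpha;\hat\tau)=\frac{np_0(x_\alpha)}{np_0(x_\alpha)+\nu}+o_P(1)=\alpha+o_P(1),
\]
and similarly for $\beta$. Monotonicity of $S$ yields \eqref{sandwich}.

\smallskip\noindent
{\em The C$s$--value.} The $N(x_\alpha)=\nu/(1-\alpha)+o_P(\nu)$ smallest
$s$--values are those indexed by $R(x_\alpha)$. By \eqref{jump} and
monotonicity, they are uniformly $o_P(1)$ on $R(\zeta_+)$, and uniformly
$1-o_P(1)$ on $R(x_\alpha)\setminus R(\zeta)$. By \eqref{counts}, the latter set
has $\nu\alpha/(1-\alpha)+o_P(\nu)$ elements, and $R(\zeta)\setminus R(\zeta_+)$
has $o_P(\nu)$ elements. So the average of these $N(x_\alpha)$ values tends to
$\alpha$ in probability, and similarly for $\beta$. The averages
$k^{-1}\sum_{j\le k}s_{(j)}$ are nondecreasing in $k$. Hence
$N(x_\alpha)\le\hat k<N(x_\beta)$ with probability tending to one, which gives
\eqref{sandwich}. \qed

\subsection{Proof of Proposition~\ref{prop:mmle}} \label{sec:mmle}

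Write $\tau=r\tau^*$, so that $2cn\tau/\zeta=r\nu$. All $o$ and $o_P$ terms below
are uniform in $\tau\in(0,1]$. We split the log-likelihood as
\[
M(\tau)=\sum_{i=1}^n f_\tau(X_i)+\sum_{i\in R(\zeta)}\log L_\tau(X_i),\qquad
f_\tau(x)=\ind{|x|\le\zeta}\log L_\tau(x).
\]

\noindent
{\em Step 1 (fluctuations below $\zeta$).} For every real $x$,
\[
f_\tau(x)=\log L_\tau(0)+\int_0^\zeta\ind{|x|>y}\,(\log L_\tau)'(y)\,dy
-\ind{|x|>\zeta}\log L_\tau(\zeta).
\]
Put $Z(y)=N(y)-np_0(y)$. By Lemma~\ref{lem:L}(a), $L_\tau$ is bounded below by a
positive constant, so $|(\log L_\tau)'|\lesssim\tau G'$ on $[0,\zeta]$ and
$|\log L_\tau(\zeta)|\lesssim\tau G(\zeta)$. Hence
\[
\Big|\sum_{i=1}^n f_\tau(X_i)-nEf_\tau(\veps)\Big|\lesssim\tau W,\qquad
W=\int_0^\zeta|Z(y)|\,G'(y)\,dy+|Z(\zeta)|\,G(\zeta),
\]
and $W$ does not depend on $\tau$. The count $N(y)$ differs by at most $s_n$
from the binomial variable $\sum_{i\le n}\ind{|\veps_i|>y}$. Therefore
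$E|Z(y)|\le\sqrt n\,e^{-y^2/4}+s_n$, and in particular $E|Z(\zeta)|\le2s_n$. By
\eqref{G}, $G'(y)\lesssim e^{y^2/2}$ and $G(\zeta)\asymp n/(s_n\zeta^2)$. Using
$y^2\le y\zeta$ on $[0,\zeta]$, we obtain
\[
EW\lesssim\sqrt n\int_0^\zeta e^{y\zeta/4}\,dy+s_nG(\zeta)
\lesssim\frac{n}{\zeta\sqrt{s_n}}+\frac{n}{\zeta^2}=o(n/\zeta).
\]
By Markov's inequality,
\begin{equation}\label{step1}
\sum_{i=1}^n f_\tau(X_i)=nEf_\tau(\veps)+r\,o_P(\nu).
\end{equation}

\noindent
{\em Step 2 (mean below $\zeta$).} Since $L_\tau\phi$ is the density of
$\tau U+\veps$,
\[
E\big[(L_\tau(\veps)-1)\ind{|\veps|\le\zeta}\big]=p_0(\zeta)-p_\tau(\zeta).
\]
The inequality $\log L\le L-1$, Lemma~\ref{lem:L}(c) and \eqref{window} give
\begin{equation}\label{step2a}
nEf_\tau(\veps)\le np_0(\zeta)-np_\tau(\zeta)\le-r\nu+(1+r)\,o(\nu).
\end{equation}
We need the reverse bound only at $\tau^*$. On $[-\zeta,\zeta]$ we have
$|L_{\tau^*}-1|\lesssim\tau^*(1+G)$, which tends to zero uniformly by
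\eqref{window}. So for large $n$ we may use $\log L\ge(L-1)-(L-1)^2$ there. By
\eqref{G}, on the same interval,
\[
(1+G(x))^2\phi(x)\lesssim\frac{e^{x^2/2}}{1+x^4}\lesssim\frac{n}{s_n\zeta^4}.
\]
Consequently
\[
nE\big[(L_{\tau^*}(\veps)-1)^2\ind{|\veps|\le\zeta}\big]
\lesssim n(\tau^*)^2\,\frac{n}{s_n\zeta^3}\asymp\frac{s_n}{\zeta}=o(\nu).
\]
As $np_{\tau^*}(\zeta)\sim\nu$ by Lemma~\ref{lem:L}(c) and \eqref{window}, we get
\begin{equation}\label{step2b}
nEf_{\tau^*}(\veps)\ge-\nu-o(\nu).
\end{equation}

\noindent
{\em Step 3 (observations above $\zeta$).} Apply Lemma~\ref{lem:L}(a) to
$L_\tau$ and Lemma~\ref{lem:L}(b) to $L_{\tau^*}$. Uniformly in $x$,
\[
\frac{L_\tau(x)}{L_{\tau^*}(x)}
\le(1+o(1))\,\frac{1+r\tau^*G(x)}{1+\tau^*G(x)}
\le(1+o(1))\Big(r+\frac1{1+\tau^*G(x)}\Big).
\]
Fix $\delta\in(0,1)$. The last bracket is always at most $r+1$. By
\eqref{window}, it is at most $r+\delta$ when $|x|>\zeta_+$ and $n$ is large.
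Thus
\begin{align}
\sum_{i\in R(\zeta)}\log\frac{L_\tau(X_i)}{L_{\tau^*}(X_i)}
&\le N(\zeta_+)\log(r+\delta)+\{N(\zeta)-N(\zeta_+)\}\log(r+1)+o(1)N(\zeta)\notag\\
&\le\nu\log(r+\delta)+(1+r)\,o_P(\nu),\label{step3}
\end{align}
where we used \eqref{counts}, $\log(r+1)\le r$ and
$|\log(r+\delta)|\le r+\log(1/\delta)$.

\smallskip\noindent
{\em Step 4 (conclusion).} Combining \eqref{step1}--\eqref{step3} gives,
simultaneously for all $\tau\in(0,1]$,
\[
\frac{M(\tau)-M(\tau^*)}{\nu}\le1-r+\log(r+\delta)+(1+r)\,o_P(1).
\]
The left side is nonnegative at $\hat\tau$, because $\tau^*\in[1/n,1]$. With
$\psi(v)=(v-1-\log v)/(1+v)$, it follows that
\[ \psi(\hat\tau/\tau^*+\delta)\le\delta+o_P(1). \]
The function $\psi$ is continuous on $(0,\infty)$ and positive except at $v=1$.
It tends to $+\infty$ at $0$ and to $1$ at infinity. So for any $\eta\in(0,1)$,
its infimum $m$ over $\{v>0:|v-1|\ge\eta\}$ is positive. Choosing
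$\delta<\min(\eta,m)$ gives $P_{\theta_0}(|\hat\tau/\tau^*-1|\ge2\eta)\to0$. \qed

\begin{thebibliography}{99}

\bibitem{acr22} K. Abraham, I. Castillo and \'E. Roquain (2022).
Empirical Bayes cumulative $\ell$-value multiple testing procedure for sparse
sequences. {\em Electron. J. Stat.} {\bf 16}. arXiv:2102.00929.

\bibitem{acr24} K. Abraham, I. Castillo and \'E. Roquain (2024).
Sharp multiple testing boundary for sparse sequences.
{\em Ann. Statist.} {\bf 52}. arXiv:2109.13601.

\bibitem{bcv26} S. Banerjee, I. Castillo and F. Villers (2026).
Multiple testing with the horseshoe. arXiv:2606.30375.

\bibitem{bh95} Y. Benjamini and Y. Hochberg (1995).
Controlling the false discovery rate: a practical and powerful approach to
multiple testing. {\em J. Roy. Statist. Soc. Ser. B} {\bf 57}, 289--300.

\bibitem{cps10} C. M. Carvalho, N. G. Polson and J. G. Scott (2010).
The horseshoe estimator for sparse signals. {\em Biometrika} {\bf 97}, 465--480.

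\bibitem{cr20} I. Castillo and \'E. Roquain (2020).
On spike and slab empirical Bayes multiple testing.
{\em Ann. Statist.} {\bf 48}, 2548--2574.

\bibitem{gw02} C. Genovese and L. Wasserman (2002).
Operating characteristics and extensions of the false discovery rate procedure.
{\em J. Roy. Statist. Soc. Ser. B} {\bf 64}, 499--517.

\bibitem{js04} I. M. Johnstone and B. W. Silverman (2004).
Needles and straw in haystacks: empirical Bayes estimates of possibly sparse
sequences. {\em Ann. Statist.} {\bf 32}, 1594--1649.

\bibitem{mp18} P. McCullagh and N. G. Polson (2018).
Statistical sparsity. {\em Biometrika} {\bf 105}, 797--814.

\bibitem{pgc25} S. Paul, P. Ghosh and A. Chakrabarti (2025).
Sharp asymptotic minimaxity for multiple testing using one-group shrinkage
priors. arXiv:2505.16428.

\bibitem{stephens17} M. Stephens (2017).
False discovery rates: a new deal. {\em Biostatistics} {\bf 18}, 275--294.

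\bibitem{vsv17} S. van der Pas, B. Szab\'o and A. van der Vaart (2017).
Adaptive posterior contraction rates for the horseshoe.
{\em Electron. J. Stat.} {\bf 11}, 3196--3225.

\bibitem{wald49} A. Wald (1949).
Note on the consistency of the maximum likelihood estimate.
{\em Ann. Math. Statist.} {\bf 20}, 595--601.

\bibitem{xim24} D. Xiang, N. Ignatiadis and P. McCullagh (2024).
Interpretation of local false discovery rates under the zero assumption.
arXiv:2402.08792.

\end{thebibliography}

\end{document}
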